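\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage[svgnames]{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=Navy,breaklinks=true}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}
\title{A short proof that there is no binary linear $[65,9,29]$ code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Tang and Fan recently showed that a binary linear code of length $65$ and dimension $9$ has minimum distance at most $28$. We give a shorter proof. In a hypothetical even $[66,9,\geqslant30]$ code, we count the words of weight $2$ or $4$ modulo $8$. A cubic moment inequality bounds their number from above, and the Griesmer bound, applied on affine subspaces, bounds it from below. The hardest case of the original proof is handled by replacing one coordinate with four, which produces a forbidden $[69,9,\geqslant32]$ code. No higher derivatives of Boolean functions and no equality analysis are needed, and only two of the three published exclusions used by Tang and Fan are required.
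\end{abstract}
\maketitle

\section{Introduction}

The \emph{weight} $\wt(v)$ of a vector $v\in\F_2^n$ counts its nonzero entries. An $[n,k,\geqslant d]$ \emph{code} is a subspace of $\F_2^n$ of dimension $k$ whose nonzero words all have weight at least $d$. It is an $[n,k,d]$ code if its \emph{minimum distance}, the least of these weights, equals $d$, and it is \emph{even} if no word has odd weight. As usual, $n_2(k,d)$ is the least $n$ for which an $[n,k,d]$ code exists, and $d_2(n,k)$ is the greatest such $d$.

Kurz~\cite{Kurz21} settled the case of $[46,9,20]$ codes and pointed to the parameters $[65,9,29]$ as the next open problem in dimension nine. Tang and Fan~\cite{TF26} solved that problem. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Tang--Fan]\label{thm:main}
Binary linear $[65,9,\geqslant29]$ codes do not exist. Equivalently, even binary linear $[66,9,\geqslant30]$ codes do not exist.
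\end{theorem}

A parity check bit turns a code of the first kind into one of the second kind, and deleting any coordinate does the reverse. It is therefore enough to prove the second statement. As noted in~\cite{TF26}, the theorem and the $[67,9,30]$ code of Cossidente and Siciliano~\cite{CS01} give $d_2(65,9)=28$, $n_2(9,29)=66$, and $n_2(9,30)=67$.

\subsection*{Proof outline}
In an even $[66,9,\geqslant30]$ code, let $E$ be the set of words of weight $2$ or $4$ modulo $8$, and let $r$ be the dimension of the radical of the inner product. Then $r\in\{1,3,5\}$ (Lemma~\ref{lem:extend}). The first three weight moments give an upper bound for a sum $\Phi\geqslant\lvert E\rvert$ (Proposition~\ref{prop:upper}). The Griesmer bound gives $\lvert E\rvert\geqslant70$, $64$, $32$ for $r=1$, $3$, $5$, respectively (Lemma~\ref{lem:lower}). These estimates are incompatible unless the radical consists of zero and one heavy word. That word then contributes too much to $\Phi$.

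The framework comes from~\cite{TF26}. In particular, we owe to that paper the set $E$, the cubic defining $\Phi$, the character sums, the exclusion of weight $42$ and of $r\geqslant7$, the averaging over the radical, and the counts of $E$ on affine subspaces of dimensions four and six. We prove everything we need from it. The simplification comes from four changes.
\begin{enumerate}
\item A substitution of coordinates (Lemma~\ref{lem:extend}) lowers the upper bound for $r=5$ from $64$ to $16$. This removes the equality analysis in~\cite[Section~5]{TF26}.
\item A count modulo $8$ and two uses of the Griesmer bound replace the fourth polarization, the weight classification of quadratics, and the Parseval argument in~\cite[Section~4]{TF26}. For $r=1$ we get $70$ instead of $80$, which suffices.
\item Retaining one term of $\Phi$ replaces the autocorrelation estimate in~\cite[Lemma~3.1]{TF26}.
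\item Zero and repeated coordinates are allowed, so the computer-assisted exclusion of $[64,8,30]$ codes~\cite{BJV00} is not needed.
\end{enumerate}

Combining weight moments with the distribution of weights modulo powers of two goes back to Brouwer~\cite{Brouwer93} and Simonis~\cite{Simonis94}. Appending coordinates to make all weights divisible by four is also a known device; see An, Kim, and Ling~\cite{AKL26}. Like the original proof, ours depends on published exclusions that were obtained in part by computer. They are stated in~\eqref{eq:cited}.

\section{Two cited bounds and the quadratic function}\label{sec:setup}

We quote two nonexistence results:
\begin{equation}\label{eq:cited}
 \text{there is no }[69,9,\geqslant32]\text{ code},\qquad
 \text{there is no }[25,8,\geqslant10]\text{ code}.
\end{equation}
The first follows from the value $n_2(9,32)=70$ of Bouyukliev, Guritman, and Vavrek~\cite[Theorem~2]{BGV00}. The second is the theorem of Ytrehus and Helleseth~\cite{YH90}. Exact and lower-bounded distances are interchangeable here, since the minimum distance can be lowered by one by zeroing a coordinate in the support of a lightest nonzero word. We also use the \emph{Griesmer bound}~\cite{Griesmer60}: every $[n,k,\geqslant d]$ code satisfies $n\geqslant\sum_{i=0}^{k-1}\lceil d/2^i\rceil$.

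From now on, suppose that $V\subseteq\F_2^{66}$ is an even $[66,9,\geqslant30]$ code. Write $w(x)$ for the weight of $x\in V$, and $\ell_1,\ldots,\ell_{66}\in V^*$ for the coordinate functionals, which may be zero or repeated. In integer expressions, elements of $\F_2$ are read as $0$ or $1$.

\begin{lemma}\label{lem:42}
No word of $V$ has weight $42$.
\end{lemma}
\begin{proof}
Let $w(u)=42$, and let $x\in V\setminus\{0,u\}$ have $b$ ones outside the support of $u$. Then $42+2b=w(x)+w(x+u)\geqslant60$, so $b\geqslant9$. Deleting the support of $u$ therefore leaves a $[24,8,\geqslant9]$ code. A parity check bit turns it into a $[25,8,\geqslant10]$ code, against~\eqref{eq:cited}.
\end{proof}

Put $q(x):=w(x)/2\bmod2$. Then
\[
 B(x,y):=q(x+y)+q(x)+q(y)
\]
is the inner product of $x$ and $y$, an alternating bilinear form on $V$. Let $R$ be its \emph{radical}, the set of words orthogonal to all of $V$, and let $r:=\dim R$. The rank $9-r$ of $B$ is even, so $r$ is odd. Moreover, $q$ is linear on $R$.

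For $\ell\in V^*$, define $G(\ell):=\sum_{x\in V}(-1)^{q(x)+\ell(x)}$. Then
\[
 G(\ell)^2=\sum_{z\in V}(-1)^{q(z)+\ell(z)}\sum_{x\in V}(-1)^{B(x,z)}
 =512\sum_{z\in R}(-1)^{q(z)+\ell(z)},
\]
and hence
\begin{equation}\label{eq:gauss}
 G(\ell)=\begin{cases}\pm\gamma&\text{if }\ell|_R=q|_R,\\ 0&\text{otherwise},\end{cases}
 \qquad\text{where }\gamma:=2^{(9+r)/2}.
\end{equation}
Let $m$ be the number of indices $i$ with $\ell_i\ne0$ and $G(\ell_i)<0$.

\begin{lemma}\label{lem:extend}
We have $r\in\{1,3,5\}$. If $r=5$ and $G(0)<0$, then $m=0$.
\end{lemma}
\begin{proof}
Every nonzero word satisfies $w(x)+2q(x)\geqslant32$. Consequently there is no index $i$ and linear map $\theta\colon V\to\F_2^4$ such that
\begin{equation}\label{eq:theta}
 \wt(\theta(x))\geqslant\ell_i(x)+2q(x)\qquad\text{for all }x\in V.
\end{equation}
Otherwise, replacing the $i$th coordinate of each word $x$ by $\theta(x)$ would give a $[69,9,\geqslant32]$ code. We construct such a map whenever the lemma fails.

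If $r\geqslant7$, then $B$ has rank at most two, so $q=\lambda\mu+\nu$ for some $\lambda,\mu,\nu\in V^*$, possibly zero. When $q(x)=1$, the values $\lambda(x)$ and $\nu(x)$ are not both zero. Thus $\theta=(\ell_1,\lambda,\nu,\lambda+\nu)$ satisfies~\eqref{eq:theta} with $i=1$.

Now let $r=5$, and suppose that $G(0)<0$ and $G(\ell)<0$ for some $\ell=\ell_i\ne0$. By~\eqref{eq:gauss}, both sums equal $-128$, and $q$ and $\ell$ vanish on $R$. So $q$, $\ell$, and $B$ descend to the four-dimensional space $V/R$, where $B$ is nondegenerate and
\begin{equation}\label{eq:minusfour}
 \sum_{y\in V/R}(-1)^{q(y)}=\sum_{y\in V/R}(-1)^{q(y)+\ell(y)}=-4.
\end{equation}
Subtracting the two sums shows that $q$ vanishes at exactly four of the eight points with $\ell=1$. Call them $v_1,\ldots,v_4$.

If $B(v_a,v_b)=0$ with $a\ne b$, then $q$ vanishes on the plane $\Pi=\langle v_a,v_b\rangle$, and $\Pi=\Pi^\perp$. On each other coset of $\Pi$, the function $q$ is then affine and nonconstant, so the first sum in~\eqref{eq:minusfour} would be $+4$. Hence $B(v_a,v_b)=1$ whenever $a\ne b$. The Gram matrix of $v_1,\ldots,v_4$ therefore squares to the identity over $\F_2$, and these points form a basis of $V/R$.

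Let $\theta(x)$ be the coordinate vector of $x+R$ in this basis. If $\theta(x)$ has weight $j$, then $\ell(x)\equiv j$ and $q(x)\equiv\binom j2$ modulo $2$. For $j=0,1,2,3,4$, the integer $\ell(x)+2q(x)$ is thus $0,1,2,3,0$, and~\eqref{eq:theta} holds.
\end{proof}

\section{A moment inequality and upper bounds}\label{sec:upper}

For even $t$, define
\[
 \varphi(t):=\frac1{96}\begin{cases}
 (t-32)(t-40)(t-42)&\text{if }t\equiv0\pmod4,\\
 (t-30)(t-38)(t-46)&\text{if }t\equiv2\pmod4.
 \end{cases}
\]
Then $\varphi(0)=-560$, and
\begin{equation}\label{eq:values}
\begin{array}{c|rrrrrrrrrrrrrr}
 t&30&32&34&36&38&40&42&44&46&48&50&52&54&56\\ \hline
 \varphi(t)&0&0&2&1&0&0&-2&1&0&8&10&25&32&56
\end{array}
\end{equation}
Both cubics increase beyond their largest roots, so $\varphi(t)\geqslant70$ for $t\geqslant58$. Set
\[
 E:=\{x\in V:w(x)\equiv2\text{ or }4\pmod8\},\qquad
 \Phi:=\sum_{x\in V\setminus\{0\}}\varphi(w(x)).
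\]
By Lemma~\ref{lem:42}, every term of $\Phi$ is nonnegative, and the terms with $x\in E$ are at least $1$. In particular, $\Phi\geqslant\lvert E\rvert$.

\begin{proposition}\label{prop:upper}
We have
\begin{equation}\label{eq:main}
 \Phi\leqslant-72-\frac{11}{16}G(0)+\frac3{32}\gamma m.
\end{equation}
Consequently, $\Phi\leqslant16$ if $r=5$, and $\Phi\leqslant36$ if $r=3$. If $r=1$ and $R=\{0,p\}$, then $\Phi\leqslant52$ when $q(p)=0$, and $\Phi\leqslant3w(p)-72$ when $q(p)=1$.
\end{proposition}
\begin{proof}
Put $F(x):=66-2w(x)=\sum_i(-1)^{\ell_i(x)}$. The quantity $-768\,\varphi(w)$ equals $(F-2)(F+14)(F+18)$ when $q=0$, and $(F-6)(F+10)(F+26)$ when $q=1$. In both cases,
\begin{equation}\label{eq:cubic}
 -768\,\varphi(w)=F^3+30F^2+116F-1032+(-1)^q(72F+528).
\end{equation}
We have $\sum_xF(x)^j=512N_j$, where $N_j$ counts the ordered $j$-tuples of indices whose coordinate functionals sum to zero. Also $\sum_x(-1)^{q(x)}F(x)=\sum_iG(\ell_i)$. Summing~\eqref{eq:cubic} over $V$ and removing the term $\varphi(0)=-560$ gives
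\[
 \Phi=1248-\frac23\bigl(N_3+30N_2+116N_1\bigr)-\frac{11}{16}G(0)-\frac3{32}\sum_{i=1}^{66}G(\ell_i).
\]
Here $N_3\geqslant0$, $N_2\geqslant66$, and $N_1$ is the number of zero coordinates. Since $G(0)\geqslant-512$, equation~\eqref{eq:gauss} yields $\sum_iG(\ell_i)\geqslant-512N_1-\gamma m$. The resulting coefficient of $N_1$ is $48-232/3<0$, and~\eqref{eq:main} follows.

To bound $m$, let $R_0:=\{z\in R:q(z)=0\}$, a subspace of dimension $r_0\in\{r,r-1\}$. Its nonzero words have weight at least $32$. The $m$ coordinates in question vanish on $R_0$ by~\eqref{eq:gauss}, and each other coordinate equals $1$ on at most half of $R_0$. Therefore $32(2^{r_0}-1)\leqslant2^{r_0-1}(66-m)$, that is,
\[
 m\leqslant2+2^{6-r_0}.
\]
If $(r,r_0)=(1,0)$, those coordinates satisfy $\ell_i(p)=q(p)=1$, so $m\leqslant w(p)$. Finally, $G(0)=\pm\gamma$ if $r_0=r$, and $G(0)=0$ otherwise. Substitution in~\eqref{eq:main} gives
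\[
\begin{array}{c|ccccc}
 (r,r_0)&(5,4)&(3,3)&(3,2)&(1,1)&(1,0)\\ \hline
 \gamma&128&64&64&32&32\\
 m\text{ at most}&6&10&18&34&w(p)\\
 \Phi\text{ at most}&0&32&36&52&3w(p)-72
\end{array}
\]
For $(r,r_0)=(5,5)$, the right side of~\eqref{eq:main} is negative if $G(0)=128$, because $m\leqslant4$. If $G(0)=-128$, it equals $16$, because $m=0$ by Lemma~\ref{lem:extend}.
\end{proof}

\section{Lower bounds from the Griesmer bound}\label{sec:lower}

A \emph{$j$-flat} is a coset $x+U$ of a $j$-dimensional subspace $U$ of $V$. We call it \emph{nondegenerate} if the restriction of $B$ to $U$ is nondegenerate.

\begin{lemma}\label{lem:lower}
Nondegenerate flats of dimensions $4$, $6$, and $8$ contain at least $1$, $8$, and $35$ points of $E$, respectively. Hence $\lvert E\rvert\geqslant32$, $64$, $70$ for $r=5$, $3$, $1$, respectively.
\end{lemma}
\begin{proof}
Let $X=x+U$ be a nondegenerate $4$-flat. Each coordinate equals $1$ at $0$, $8$, or $16$ of its points. The computation of~\eqref{eq:gauss}, carried out on $U$ with the functional $B(x,\cdot)$, gives $\sum_{y\in X}(-1)^{q(y)}=\pm4$. So $q$ equals $1$ at $6$ or $10$ points of $X$, and
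\[
 \sum_{y\in X}\bigl(w(y)+2q(y)\bigr)\equiv4\pmod8.
\]
The summand is divisible by $8$ whenever $y\notin E$. Thus $X$ meets $E$.

Suppose that every nondegenerate $j$-flat contains at least $e\geqslant1$ points of $E$, and let $X$ be a nondegenerate $(j+2)$-flat. On the direction space of any affine hyperplane of $X$, the form $B$ has a one-dimensional radical. The hyperplane is therefore a disjoint union of two nondegenerate $j$-flats, and it contains at least $2e$ points of $E$. Every nonzero affine function $X\to\F_2$ equals $1$ on some affine hyperplane. Evaluating all affine functions at the points of $E\cap X$ thus gives a code with parameters
\[
 \bigl[\,\lvert E\cap X\rvert,\ j+3,\ \geqslant2e\,\bigr].
\]
For $(j,e)=(4,1)$, the Griesmer bound gives $\lvert E\cap X\rvert\geqslant2+6\cdot1=8$. For $(j,e)=(6,8)$, it then gives $\lvert E\cap X\rvert\geqslant16+8+4+2+5\cdot1=35$.

Finally, the $2^r$ cosets of a complement of $R$ partition $V$ into nondegenerate $(9-r)$-flats.
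\end{proof}

Since $\Phi\geqslant\lvert E\rvert$, Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower} rule out $r=5$, as $16<32$, and $r=3$, as $36<64$. They also rule out $r=1$ with $q(p)=0$, as $52<70$.

\section{The last case}\label{sec:last}

We are left with $R=\{0,p\}$ and $q(p)=1$. By~\eqref{eq:values} and the bound $\varphi(t)\geqslant70$ for $t\geqslant58$, we have $\varphi(t)\geqslant3t-140$ for every even $t$ with $30\leqslant t\leqslant66$. Lemma~\ref{lem:lower} supplies at least $69$ points of $E$ other than $p$, each contributing at least $1$ to $\Phi$. Therefore
\[
 \Phi\geqslant69+\varphi(w(p))\geqslant3w(p)-71,
\]
whereas Proposition~\ref{prop:upper} gives $\Phi\leqslant3w(p)-72$. This contradiction proves Theorem~\ref{thm:main}.\qed

\end{document}
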